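\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\R}{\mathbb R}
\newcommand{\pa}{\partial}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\sgn}{sgn}

\title[]{Critical thresholds in 1D Euler-Alignment equations with pressure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks

\begin{abstract}
We determine the critical threshold of the Euler-Alignment system on the line with isothermal pressure, to first order in the sound speed. The influence function is bounded below but need not be close to a constant, and the data may be large. The pressureless threshold of Carrillo, Choi, Tadmor and Tan is shifted by an explicit term, which contains a new nonlocal correction. For every value of the sound speed we find non-empty subcritical and supercritical regions. For isentropic pressure, in contrast, the pressureless threshold does not survive.
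\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of main results}

This paper deals with the 1D Euler equations with pressure and nonlocal alignment,
\begin{equation}\label{main}
\begin{aligned}
&\pa_t\rho+\pa_x(\rho u)=0,\qquad x\in\R,\quad t>0,\\
&\pa_tu+u\pa_xu+\frac{\pa_xp(\rho)}{\rho}=\int_\R\psi(x-y)(u(y,t)-u(x,t))\rho(y,t)\,dy,\qquad p(\rho)=A\rho^\gamma,
\end{aligned}
\end{equation}
for densities of finite mass. Mass and momentum are conserved, and we normalize them by $\int\rho_0=1$ and $\int\rho_0u_0=0$. The data are called \emph{admissible} if, in addition, $\rho_0>0$ and the functions $u_0$ and $w_0:=\pa_x\ln\rho_0$ are smooth and bounded with all their derivatives.

Throughout, the \emph{influence function} $\psi\in C^2(\R)$ is even and, for some $L>0$ and $0<\alpha\le1$,
\begin{equation}\label{H}
0<\psi_m\le\psi\le\psi_M,\qquad |\psi'|+|\psi''|\le L\omega,\qquad \omega(x):=(1+|x|)^{-1-\alpha}.
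\end{equation}
An example is a Cucker-Smale weight plus any positive constant. We assume neither monotonicity nor small oscillation.

For $A=0$ the question of regularity is settled. Sharpening \cite{TT}, Carrillo, Choi, Tadmor and Tan \cite[Theorem 1.1]{CCTT} proved that the solution is global if and only if
\begin{equation}\label{d0}
d_0:=\pa_xu_0+\psi\star\rho_0\ge0\quad\text{on }\R .
\end{equation}
This theory has since been developed for weakly singular kernels \cite{Tan}, Poisson forcing with a background \cite{BLT}, weak solutions \cite{LT} and higher dimensions (see \cite{ChT} and its references), in each case without pressure.

Much less is known for $A>0$. Consider the isothermal law $\gamma=1$, derived from the kinetic model in \cite{KMT}, with sound speed $c:=\sqrt A$. If $\psi$ is \emph{constant}, then \cite[Theorem 4.1]{CCTT}, which follows the method of \cite{TW}, gives global regularity when
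\begin{equation}\label{old}
d_0\ge c\,|w_0|\quad\text{on }\R .
\end{equation}
Whether there is a subcritical region for nonconstant $\psi$ is left open in \cite[Section 4]{CCTT}. The later results with pressure that we know of treat small perturbations of a constant positive density \cite{Choi,TCGW}, singular kernels that act like a viscosity \cite{CDS,BTX,CJ}, or the decay of given periodic weak solutions \cite{ACC}. For local damping with a variable coefficient, see \cite{Sug}.

Our first result extends \eqref{d0} to $A>0$. It involves the pressureless particle flow
\begin{equation}\label{flow}
\ddot\cX(x,t)=\int_\R\psi\big(\cX(x,t)-\cX(y,t)\big)\big(\dot\cX(y,t)-\dot\cX(x,t)\big)\rho_0(y)\,dy,
\end{equation}
with $\cX(x,0)=x$ and $\dot\cX(x,0)=u_0(x)$. Particles are allowed to cross, so this ODE has a global solution, and $|\dot\cX|\le\|u_0\|_{L^\infty}$. Define
\begin{equation}\label{Gamma}
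\begin{aligned}
\vp^{j}(x,t)&:=\int_\R\psi^{(j)}\big(\cX(x,t)-\cX(y,t)\big)\rho_0(y)\,dy,\qquad j=0,1,\\
\Gamma(x)&:=\int_0^\infty\vp^1(x,t)\exp\Big(-\int_0^t\vp^0(x,\tau)\,d\tau\Big)dt .
\end{aligned}
\end{equation}
The function $\Gamma$ depends on $\psi,\rho_0,u_0$, but not on $A$.

\begin{theorem}\label{thm1}
Consider \eqref{main} with $\gamma=1$, and let $M>0$. There are $\beta,c_*>0$, depending only on $\psi$ and $M$, such that the following holds for $0<c\le c_*$ and all admissible data with $\|u_0\|_{W^{2,\infty}}+\|w_0\|_{L^\infty}\le M$.
\begin{itemize}
\item {[Subcritical region]}. The solution is smooth for all time if
\[
\pa_xu_0(x)\ge-\psi\star\rho_0(x)+c\,\big|\pa_x\ln\rho_0(x)+\Gamma(x)\big|+c^{1+\beta}\quad\text{for every }x\in\R .
\]
\item {[Supercritical region]}. The solution breaks down in finite time if
\[
\pa_xu_0(x)<-\psi\star\rho_0(x)+c\,\big|\pa_x\ln\rho_0(x)+\Gamma(x)\big|-c^{1+\beta}\quad\text{for some }x\in\R .
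\]
\end{itemize}
\end{theorem}

\begin{remark}
1. At $c=0$ the two conditions reduce to the dichotomy \eqref{d0}. Fixed data with $\inf d_0>0$ are subcritical for all small $A$, and fixed data with $\inf d_0<0$ are supercritical. If $d_0\ge0$ vanishes at a point where $w_0+\Gamma\ne0$, the pressureless solution is global but every small pressure destroys it.

2. We have $|\Gamma|\le\|\psi'/\psi\|_{L^\infty}$, because $|\vp^1|\le\|\psi'/\psi\|_{L^\infty}\vp^0$. For constant $\psi$ we get $\Gamma=0$, so \eqref{old} is also necessary up to an error $c^{1+\beta}$.

3. Rescaling time turns $(\lambda\psi,A,u_0)$ into $(\psi,A/\lambda^2,u_0/\lambda)$. Hence, for any $A>0$ and any admissible data, the solution with influence function $\lambda\psi$ is global once $\lambda$ is large.
\end{remark}

One might expect \eqref{old} to remain valid for general $\psi$. The correction $\Gamma$ rules this out.

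\begin{corollary}\label{cor}
If $\psi$ is not constant, then for all small $c>0$ condition \eqref{old} is neither sufficient nor necessary for global regularity.
\end{corollary}

Next we drop the smallness of the pressure. The following theorem answers the question of \cite{CCTT} for every $A>0$.

\begin{theorem}\label{thm2}
Consider \eqref{main} with $\gamma=1$, any $A>0$, and admissible data.
\begin{itemize}
\item {[Subcritical region]}. There is $\ve=\ve(A,\psi)>0$ such that the solution is smooth for all time if $\|u_0\|_{W^{1,\infty}}+\|w_0\|_{L^\infty}\le\ve$.
\item {[Supercritical region]}. Let $6c|w_0|\le\psi_m$, $|u_0|\le M$ and $\pa_xu_0\le M$. There is $K=K(A,\psi,M)$ such that the solution breaks down in finite time if $\pa_xu_0(x)<-K$ for some $x$.
\end{itemize}
\end{theorem}

Finally, the restriction to $\gamma=1$ in Theorem \ref{thm1} cannot be removed.

\begin{theorem}\label{thm3}
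Let $\gamma>1$ and $A>0$. Suppose that the data are admissible, that $\inf d_0>0$, and that $\rho_0$ decays exponentially as $|x|\to\infty$. Then \eqref{main} has no global classical solution.
\end{theorem}

Here a solution is classical if $u$ and $\rho^{(\gamma-1)/2}$ are $C^1$ and are bounded, with their first derivatives, on bounded time intervals. For damped Euler equations with compactly supported density, a non-existence result of this kind goes back to Liu and Yang \cite{LY}.

We do not obtain an exact threshold at fixed $A>0$. Theorem \ref{thm1} leaves a window of width $2c^{1+\beta}$, and the two regions of Theorem \ref{thm2} are far apart. Unlike \eqref{d0}, our results also exclude vacuum and the case $\psi_m=0$.

Section \ref{sec2} gives a lower bound on the density and a blow-up criterion. In Section \ref{sec3} we derive the threshold, and show that subcritical solutions relax to a slow flow. Section \ref{sec4} shows that slow flows stay smooth, and Section \ref{sec5} treats $\gamma>1$. The variables $r,s$ below come from \cite{CCTT}. The weight $\rho^{-1/2}$ is due to Lax \cite{Lax}. Bounding the density from below through one-sided gradient bounds is an idea we take from Chen \cite{Chen}. Our barriers depend on the density, in the spirit of Bernstein's gradient estimates.

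\section{Euler-Alignment system with isothermal pressure}\label{sec2}

In Sections \ref{sec2}--\ref{sec4} we take $\gamma=1$, and $[0,T^*)$ is the lifespan of the smooth solution. By Proposition \ref{local}, $T^*<\infty$ only if $u_x$ or $\pa_x\ln\rho$ becomes unbounded. We write $\|\cdot\|$ for the norm of $L^\infty(\R)$. The letters $C$ and $\kappa$ denote large and small positive constants that depend only on $\psi$, $M$ and $\max\{1,c\}$.

\subsection{Dynamics along characteristics}
Set
\[
n=\ln\rho,\quad w=n_x,\quad \vp=\psi\star\rho,\quad m=\psi\star(\rho u),\quad D=\pa_t+u\pa_x,\quad D_\pm=D\pm c\,\pa_x .
\]
Then $\psi_m\le\vp\le\psi_M$ and $|\vp_x|\le L$, and the system reads
\[
Dn=-u_x,\qquad Du+c^2w=m-\vp u .
\]
Since $\vp_t+m_x=0$, there is a function $G$ with $G_x=\vp$ and $G_t=-m$. It satisfies
\begin{equation}\label{RI}
D_\pm(u\pm cn+G)=\pm c\vp .
\end{equation}
Let $r=u_x-cw+\vp$ and $s=u_x+cw+\vp$, so that $u_x=\frac12(r+s)-\vp$. Differentiating \eqref{RI}, and rewriting the mass equation, we get
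\begin{equation}\label{rs}
D_-r=-u_xr-c\vp_x,\qquad D_+s=-u_xs+c\vp_x,\qquad D_-n=\vp-s,\qquad D_+n=\vp-r .
\end{equation}
The reflection $(x,u)\mapsto(-x,-u)$ exchanges $r$ with $s$ and $D_-$ with $D_+$. It changes the signs of $w_0$ and $\Gamma$.

As the total momentum vanishes,
\[
Du+\psi_Mu=(\psi_M-\vp)u+(\psi-\psi_m)\star(\rho u)-c^2w .
\]
The first two terms on the right add up to at most $(\psi_M-\psi_m)\|u\|$ in modulus. Duhamel's formula and Gronwall's inequality give
\begin{equation}\label{ubound}
\|u(t)\|\le e^{-\psi_m(t-t_0)}\|u(t_0)\|+\frac{c^2}{\psi_m}\sup_{[t_0,t]}\|w\|,\qquad t\ge t_0 .
\end{equation}

We will use the following comparison principle.

\begin{lemma}\label{comp}
Let $f_1,f_2$ be bounded and locally Lipschitz on $\R\times[t_0,t_1]$, and nonpositive at $t_0$. Suppose that for some constant $B$, almost everywhere along each characteristic,
\[
D_-f_1\le B|f_1|+B(f_2)_+,\qquad D_+f_2\le B|f_2|+B(f_1)_+ .
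\]
Then $f_1,f_2\le0$ on $\R\times[t_0,t_1]$.
\end{lemma}

\begin{proof}
Let $F(t)=\max_i\|(f_i)_+(t)\|$. Integrating $(f_i)_+$ along its characteristics gives $F(t)\le2B\int_{t_0}^tF$. Hence $F=0$.
\end{proof}

\subsection{A lower bound on the density}
The next estimate needs no lower bound on $r$ or $s$, so it applies to supercritical solutions as well.

\begin{lemma}\label{dens}
Assume that $|u_0|,|w_0|,\pa_xu_0\le M$ and $6c\|w_0\|\le\psi_m$. Along a characteristic $x(t)$ of either family issued from $x_0$,
\[
\rho(x(t),t)\ge C^{-1}e^{-Cct}\rho_0(x_0).
\]
\end{lemma}

\begin{proof}
The two backward characteristics from $(x(t),t)$ bound a triangle with base $[x_l,x_r]$, and $x_0$ is one end of the base. Put $\ell=x_r-x_l$ and $W=\|w_0\|$. By \eqref{rs}, the functions $\tau=1/\rho$, $N_-=r\tau$ and $N_+=s\tau$ satisfy
\[
D_-\tau=N_+-\vp\tau,\qquad D_-N_-=\frac r2(N_+-N_-)-c\vp_x\tau,\qquad D_+N_+=\frac s2(N_--N_+)+c\vp_x\tau .
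\]
Let $\mu=2cL/\psi_m$. For a suitable $C_0$, the inequalities
\begin{equation}\label{tau}
\tau,\ \frac{N_-}{\psi_m},\ \frac{N_+}{\psi_m}<B(t'):=\frac{C_0}{\rho_0(x_0)}e^{W\ell+\mu t'}
\end{equation}
hold on the base $t'=0$. Suppose that equality occurs in the triangle for a first time. If $\tau=B$ there, then $D_-\tau\le0<\dot B$. If $N_-=\psi_mB$, then $r>0$, so $D_-N_-\le cLB<\psi_m\dot B$. The case of $N_+$ is the same. Each case is impossible, since backward characteristics stay in the triangle. Thus \eqref{tau} holds at the apex:
\[
n(x(t),t)\ge n_0(x_0)-\ln C_0-W\ell-\mu t .
\]
It remains to bound $\ell$. We integrate \eqref{RI} along the two sides and subtract. Using $G(x_r,0)-G(x_l,0)\ge\psi_m\ell$, we find
\[
2c\,n(x(t),t)\le2M+2c\,n_0(x_0)+cW\ell-\psi_m\ell+2c\psi_Mt .
\]
The last two inequalities give $(\psi_m-3cW)\ell\le C(1+ct)$. Hence $\ell\le C(1+ct)$, and the lemma follows.
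\end{proof}

\subsection{Blow-up}
Along the $D_-$ characteristic issued from $x_0$, define
\[
b=\sqrt{\rho_0(x_0)/\rho},\qquad q=rb,\qquad \Phi(t)=\int_0^t\vp\,dt' .
\]
Then $\dot b=\frac12(s-\vp)b$, and \eqref{rs} gives
\begin{equation}\label{ric}
\dot q=\frac12(\vp-r)q-c\vp_xb=\frac\vp2q-\frac{q^2}{2b}-c\vp_xb .
\end{equation}

\begin{proposition}\label{blow}
Under the assumptions of Lemma \ref{dens} there is $K=K(\psi,M,\max\{1,c\})$ such that $T^*<\infty$ in each of the following cases.
\begin{itemize}
\item[(i)] $r(x_0,0)<-K$.
\item[(ii)] $c$ is small, and $q(T)e^{-\Phi(T)/2}<-Kc\,e^{-\psi_mT/4}$ for some $T\in[0,T^*)$.
\end{itemize}
\end{proposition}

\begin{proof}
(i) By Lemma \ref{dens}, $b\le C$ for $t\le1$. So $\dot q\le-q^2/(2C)+C$ while $q<0$. If $K$ is large, $q$ reaches $-\infty$ before time $1$.

(ii) For small $c$, Lemma \ref{dens} gives $b\le Be^{\psi_mt/4}$ with $B=B(\psi,M)$. The function $\hat q=qe^{-\Phi/2}$ therefore satisfies
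\[
\dot{\hat q}\le-\frac{\hat q^2}{2B}+cLBe^{-\psi_mt/4}.
\]
Take $K\ge4LB/\psi_m$ and put $Y=\hat q+Kce^{-\psi_mt/4}$. Then $\dot Y\le-Y^2/(2B)$ while $Y<0$. Since $Y(T)<0$, it reaches $-\infty$ in finite time.
\end{proof}

Case (i) is the supercritical part of Theorem \ref{thm2}, because $r\le u_x+\psi_m/6+\psi_M$ at $t=0$.

\section{The critical threshold for weak pressure}\label{sec3}

In this section the data are as in Theorem \ref{thm1}, and $c$ is small in terms of $\psi$ and $M$. If $d_0<-(K+M)c$ somewhere, then $r<-Kc$ there at $t=0$, and $T^*<\infty$ by Proposition \ref{blow}(ii) with $T=0$. We may therefore assume
\begin{equation}\label{near}
d_0\ge-(K+M)c\quad\text{on }\R .
\end{equation}
Let $t_1=c^{-1/2}$. Let $T^\sharp$ be the supremum of the times $t<\min\{T^*,t_1\}$ such that $r,s\ge-1$ on $\R\times[0,t]$. On $[0,T^\sharp)$ we have $D_-r\le r(\psi_M+\frac12-\frac r2)+L$ wherever $r\ge0$, and likewise for $s$. Together with \eqref{ubound}, this gives
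\begin{equation}\label{apriori}
|r|+|s|+|u_x|+c|w|\le C,\qquad \|u(t)\|\le Me^{-\psi_mt}+Cc\qquad\text{on }[0,T^\sharp).
\end{equation}
In particular $T^\sharp<T^*$.

\subsection{The initial layer}

\begin{lemma}\label{layer}
There are $\kappa_1>0$ and $0<\beta\le\frac18\min\{1,\kappa_1\psi_m\}$, depending only on $\psi$ and $M$, such that $T:=\kappa_1\ln(1/c)<T^\sharp$. Moreover, along the $D_-$ characteristic issued from any $x_0$:
\begin{itemize}
\item[(i)] if $d_0(x_0)\ge\sqrt c$, then $q(T)\ge\frac12c^{3/4}$;
\item[(ii)] if $|d_0(x_0)|\le\sqrt c$, then
\[
q(T)e^{-\Phi(T)/2}=\big(1+O(c^{1/4})\big)\Big[d_0(x_0)-c\big(w_0(x_0)+\Gamma(x_0)\big)+O(c^{1+2\beta})\Big].
\]
\end{itemize}
\end{lemma}

\begin{proof}
The constants $C$ below do not depend on $\kappa_1$. We choose $\kappa_1$ so small that $e^{CT}\le c^{-1/4}$ for each of them, and set $\beta=\frac18\min\{1,\kappa_1\psi_m\}$.

Let $J=\exp\int_0^tu_x$ along the characteristic, so that $|\ln J|\le Ct$. By \eqref{rs},
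\begin{equation}\label{rJ}
rJ=d_0(x_0)-cw_0(x_0)-c\int_0^t\vp_xJ\,dt',\qquad q=rJ\exp\Big(\frac12\int_0^t(\vp-r)\,dt'\Big).
\end{equation}
With \eqref{near} this yields
\begin{equation}\label{rsmall}
r\ge-Cce^{Ct},\qquad |r|\le Ce^{Ct}\big(|d_0(x_0)|+c\big).
\end{equation}
The same bounds hold for $s$ along the $D_+$ characteristics. So $r,s\ge-\frac12$ for $t<\min\{T,T^\sharp\}$, and hence $T<T^\sharp$ by continuity.

(i) By \eqref{rJ}, $rJ\ge\sqrt c-Cce^{CT}\ge\frac12\sqrt c$ at time $T$. Thus $q(T)\ge\frac12\sqrt c\,e^{-CT}\ge\frac12c^{3/4}$.

(ii) Consider two curves whose speeds are among $u$ and $u\pm c$. If they meet at some time in $[0,t]$, then by \eqref{apriori} they stay within $Cce^{Ct}$ of each other on $[0,t]$. In particular, the $D_+$ characteristic through $(x(t),t)$ starts within $Cce^{Ct}$ of $x_0$. Since $d_0$ is Lipschitz, \eqref{rsmall} gives $|r|+|s|\le C\sqrt c\,e^{Ct}$ at $(x(t),t)$. Consequently, for $t\le T$,
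\[
J=e^{-\Phi}\big(1+O(\sqrt c\,e^{Ct})\big),\qquad \exp\Big(-\frac12\int_0^Tr\,dt\Big)=1+O(c^{1/4}).
\]
The particle paths of the solution satisfy \eqref{flow} with the additional force $-c^2w=O(c)$. By Gronwall's inequality they lie within $Cce^{Ct}$ of the paths $\cX$, uniformly in the label. Hence also $|x(t)-\cX(x_0,t)|\le Cce^{Ct}$. As $\psi'$ and $\psi''$ are bounded,
\[
\vp(x(t),t)=\vp^0(x_0,t)+O(ce^{Ct}),\qquad \vp_x(x(t),t)=\vp^1(x_0,t)+O(ce^{Ct}).
\]
We conclude that
\[
\int_0^T\vp_xJ\,dt=\Gamma(x_0)+O\big(e^{-\psi_mT}+\sqrt c\,e^{CT}\big)=\Gamma(x_0)+O(c^{2\beta}).
\]
Inserting this in \eqref{rJ} proves (ii).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}, supercritical part]
After a reflection if necessary, $d_0-c(w_0+\Gamma)<-c^{1+\beta}$ at some $x_0$. By \eqref{near}, $|d_0(x_0)|\le Cc$. Lemma \ref{layer}(ii) gives $q(T)e^{-\Phi(T)/2}\le-\frac12c^{1+\beta}$. Since $ce^{-\psi_mT/4}\le c^{1+2\beta}$, Proposition \ref{blow}(ii) applies.
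\end{proof}

\subsection{Relaxation of subcritical solutions}
Near the threshold, the density can grow by a factor of order $1/c$, and $cw$ can become of order one. We show that this concentration spreads out again without forming a shock.

\begin{proposition}\label{relax}
Assume the subcritical condition of Theorem \ref{thm1}, and let $0<\lambda_*<\frac12$. If $c$ is small in terms of $\psi,M,\lambda_*$, then $T^*>t_1$ and
\[
|u|/c+|u_x|+c|w|\le C(\psi)\lambda_*\quad\text{at }t=t_1 .
\]
\end{proposition}

\begin{proof}
\emph{Step 1: density bounds.} By \eqref{apriori}, particle paths and characteristics move a distance at most $C$ during $[0,T^\sharp)$. Since $c|w|\le C$ and $|w_0|\le M$,
\[
c\rho(x,t)\le C\int_{x-1}^{x+1}\rho(y,t)\,dy\le C\int_{x-C}^{x+C}\rho_0\,dy\le C\rho_0(x).
\]
Combined with Lemma \ref{dens}, this gives
\begin{equation}\label{two}
C^{-1}\rho_0(x)\le\rho(x,t)\le Cc^{-1}\rho_0(x),\qquad C^{-1}\sqrt c\le b\le C .
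\end{equation}

\emph{Step 2: positivity of $r$ and $s$.} We have $e^{\Phi(T)/2}\ge c^{-4\beta}$. So in both cases of Lemma \ref{layer}, $q(T)\ge c^{1-\beta}$. Suppose that $c^{1-\beta}\le q\le\kappa\sqrt c$ at some time, with $\kappa$ small. Then $r=q/b\le\psi_m/2$ by \eqref{two}, and \eqref{ric} gives
\[
\dot q\ge\tfrac14\psi_mq-Cc\ge\tfrac18\psi_mq .
\]
Thus $q$ remains positive after time $T$, and $q\ge\kappa\sqrt c$ for $t\ge C\ln(1/c)$. By reflection the same holds for the other family. Therefore $T^\sharp=t_1$, and on $[C\ln(1/c),t_1]$ we have $r,s\ge\kappa\sqrt c$ and $\|u\|\le Cc$. On this interval
\[
D_\pm\vp=\int\psi'(x-y)(u(x)-u(y))\rho(y)\,dy\pm c\vp_x=O(c).
\]
Hence $P=r/\vp-1$ and $Q=s/\vp-1$ satisfy
\begin{equation}\label{PQ}
D_-P=-\frac\vp2(1+P)(P+Q)+O(c),\qquad D_+Q=-\frac\vp2(1+Q)(P+Q)+O(c).
\end{equation}
Fix $\kappa_2$ such that $P,Q\ge-1+2\kappa_2\sqrt c$. Wherever $P\ge1-2\kappa_2\sqrt c$,
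\[
D_-P\le-\tfrac12\psi_m(P-1+2\kappa_2\sqrt c)+Cc,
\]
and likewise for $Q$. So $|P|,|Q|\le1-\kappa_2\sqrt c$ at some time $t_0\le C\ln(1/c)$.

\emph{Step 3: a shrinking barrier.} Let $\nu=\ln\big(C\rho_0(x)/(c\rho(x,t))\big)$, with $C$ from \eqref{two}. Then $0\le\nu\le\bar\nu:=2\ln(1/c)$. On $[t_0,t_1]$,
\[
D_-\nu=\vp Q+O(c),\qquad D_+\nu=\vp P+O(c).
\]
Let $\lambda(t)$ start from $\lambda(t_0)=1-\frac12\kappa_2\sqrt c$, solve $\dot\lambda=-\kappa_3\lambda^3(1-\lambda)/\bar\nu$ until it reaches $\lambda_*$, and then stay constant. The constant $\kappa_3$ is fixed below. Set
\[
j=\frac{\lambda(1-\lambda)}{4\bar\nu},\qquad \delta=\lambda+j\nu,\qquad a_1=\frac\delta{1-j},\qquad a_2=\frac\delta{1+j}.
\]
Then $\delta+j\le1$ and $\max\{2\lambda-1,\lambda/2\}\le a_2\le a_1\le2\lambda$. At fixed $\nu$ we have $|\pa_ta_i|\le C|\dot\lambda|$. The functions $f_1=P-a_1$ and $f_2=-Q-a_2$ are nonpositive at $t_0$. By \eqref{PQ},
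\begin{align*}
D_-f_1&=-\vp\Big[\frac12(1+P)(P+Q)+\frac{jQ}{1-j}\Big]+O(|\dot\lambda|+c),\\
D_+f_2&=\vp\Big[\frac12(1+Q)(P+Q)-\frac{jP}{1+j}\Big]+O(|\dot\lambda|+c).
\end{align*}
In the first line we replace $P$ by $a_1$, and in the second $Q$ by $-a_2$. This costs $O(|f_1|)$ and $O(|f_2|)$ respectively. Since $a_1-a_2=2\delta j/(1-j^2)$, we obtain
\begin{align*}
D_-f_1&=\vp\Big[\frac{1+a_1}2+\frac j{1-j}\Big]f_2-\frac{\vp a_1\delta j}{1-j^2}+O(|f_1|+|\dot\lambda|+c),\\
D_+f_2&=\vp\,\frac{1-\delta-j}{2(1+j)}\,f_1-\frac{\vp a_2\delta j}{1-j^2}+O(|f_2|+|\dot\lambda|+c).
\end{align*}
The coefficients of $f_2$ and $f_1$ displayed here are nonnegative. The negative terms are at least $\psi_m\lambda^3(1-\lambda)/(8\bar\nu)$ in size. They absorb $O(|\dot\lambda|)$ if $\kappa_3$ is small. They absorb $O(c)$ as well, because $\lambda\ge\lambda_*$ and $1-\lambda\ge\frac12\kappa_2\sqrt c$. Lemma \ref{comp} gives $f_1,f_2\le0$. With the reflected statement, $|P|,|Q|\le2\lambda$ on $[t_0,t_1]$.

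Finally, $\lambda$ reaches $\lambda_*$ before the time $t_0+C\bar\nu(\bar\nu+\lambda_*^{-2})\le t_1/2$. So $|u_x|,c|w|\le2\psi_M\lambda_*$ on $[t_1/2,t_1]$. The bound on $u(t_1)$ follows from \eqref{ubound}.
\end{proof}

\section{Global regularity of slow flows}\label{sec4}

The barrier of Section \ref{sec3} needs bounds on $\rho/\rho_0$, which we only have up to time $t_1$. The next result covers all later times. In this section constants do not depend on $M$.

\begin{proposition}\label{slow}
Let $\ve_1$ be the supremum of $|u|/c+|u_x|+c|w|$ at $t=0$.
\begin{itemize}
\item[(a)] There are $\ve_*,c_0>0$, depending only on $\psi$, such that $T^*=\infty$ if $\ve_1\le\ve_*$ and $c\le c_0$.
\item[(b)] For every $c>0$, $T^*=\infty$ if $\ve_1$ is small in terms of $c$ and $\psi$.
\end{itemize}
\end{proposition}

Part (b) is the subcritical part of Theorem \ref{thm2}. Part (a), applied from the time $t_1$ of Proposition \ref{relax} with $\lambda_*$ small, proves the subcritical part of Theorem \ref{thm1}.

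\subsection{An auxiliary velocity}
Given a solution of \eqref{main}, let $v$ solve
\begin{equation}\label{v}
v_t+vv_x=m-\vp v .
\end{equation}
This is the velocity of a massless, pressureless fluid steered by the crowd. Put $h=v_x$ and $E=h+\vp$, and let a dot denote $\pa_t+v\pa_x$. Since $m_x=-\vp_t$, the computation behind \eqref{d0} gives
\begin{equation}\label{E}
\dot E=-Eh=E(\vp-E).
\end{equation}
If $E$ lies between two positive constants initially, it does so for all time. Then the characteristics of \eqref{v} do not cross, and $v$ exists, and is $C^2$ in $x$, as long as $(\rho,u)$ does. With $z=u-v$,
\begin{equation}\label{z}
Dz=-Ez-\pa_xp(\rho)/\rho,\qquad D_\pm E=-Eh+(z\pm c)E_x .
\end{equation}
These facts hold for every pressure law.

In this section we take $v(\cdot,0)=0$, so that $\psi_m\le E\le\psi_M$. Define
\[
\xi=\frac rE-1,\qquad \eta=1-\frac sE,\qquad \zeta=\frac zc .
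\]
Then $z_x=\frac E2(\xi-\eta)$ and $cw=-\frac E2(\xi+\eta)$. From \eqref{rs}, \eqref{z} and $\vp_x=E_x-h_x$ we obtain
\begin{equation}\label{sys}
\begin{aligned}
D_-\xi&=\frac E2(1+\xi)(\eta-\xi)+\frac{cE_x}E(\xi-\zeta-\xi\zeta)+\frac{ch_x}E,\\
D_+\eta&=\frac E2(1-\eta)(\xi-\eta)+\frac{cE_x}E(\zeta-\eta-\eta\zeta)+\frac{ch_x}E,\\
D_-\zeta&=E(\eta-\zeta),\qquad D_+\zeta=E(\xi-\zeta),\\
D_-n&=E\eta-h,\qquad\quad\ D_+n=-E\xi-h .
\end{aligned}
\end{equation}
The reflection maps $(\xi,\eta,\zeta)$ to $(-\eta,-\xi,-\zeta)$.

\subsection{An upper bound on the density}
For part (b) we need to know that a dilute crowd stays dilute. We use a classical entropy of isothermal gas dynamics.

\begin{lemma}\label{ent}
Let $k=1+\alpha$. If $\int\rho_0^k$ is small in terms of $\psi$, then $\int\rho^k\le3\int\rho_0^k$ as long as $\|u\|\le c$.
\end{lemma}

\begin{proof}
Let $\chi(u)=\cosh(\sqrt{k\alpha}\,u/c)$. For $|u|\le c$ we have $1\le\chi\le3$ and $1\le c^2\chi'(u)/(k\alpha u)\le2$. Since $c^2\chi''=k(k-1)\chi$,
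\[
\pa_t(\rho^k\chi)+\pa_x\big(u\rho^k\chi+c^2\rho^k\chi'/k\big)=\rho^k\chi'(u)(m-\vp u).
\]
By \eqref{H}, $\psi_1:=\psi-\psi(\infty)$ belongs to $L^{2/\alpha}$. Also $m=\psi_1\star(\rho u)$, because the momentum vanishes. Put $I=\int\rho^ku^2$. We apply H\"older's inequality to the three factors $\psi_1$, $\rho^{k/2}u$ and $\rho^{1-k/2}$, and get $\|m\|\le\|\psi_1\|_{L^{2/\alpha}}I^{1/2}$. Therefore
\[
\frac d{dt}\int\rho^k\chi\le\frac{k\alpha}{c^2}\Big(2\|\psi_1\|_{L^{2/\alpha}}\Big(\int\rho^k\Big)^{1/2}-\psi_m\Big)I .
\]
The right side is nonpositive while $\int\rho^k$ is small, and the lemma follows by continuity.
\end{proof}

\subsection{An invariant region}

\begin{proof}[Proof of Proposition \ref{slow}]
Let $\varpi(\ell)=(1+\ell)^{-1-\alpha/2}$. Given positive parameters $\delta_0,\Lambda,\mu$, define $\delta(\nu)$ and $\ell(\nu)$ for $\nu\ge0$ by
\[
\delta'=\Lambda c\mu\,\varpi(\ell),\qquad \ell'=\frac c{2\psi_M\delta},\qquad \delta(0)=\delta_0,\quad \ell(0)=0 .
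\]
Since $d\ln\delta/d\ell=2\psi_M\Lambda\mu\varpi$,
\[
\delta_0\le\delta\le\delta_1:=\delta_0e^{4\psi_M\Lambda\mu/\alpha},\qquad -C\delta'\le\delta\delta''\le0 .
\]
We will impose
\begin{equation}\label{par}
\Lambda\ge C_1\Big(1+\frac c{\delta_0^2}\Big),\qquad \delta_1\le\delta_*,\qquad \Lambda c\mu\le\delta_*\delta_0^2 .
\end{equation}
Here $C_1\ge1$ is large and $\delta_*$ is small. They depend only on $\psi$ and $\max\{1,c\}$, and the constants $C,\kappa$ below do not depend on them or on the parameters.

We evaluate $\delta$ and $\ell$ at $\nu=\ln(\bar\rho/\rho)$, where $\bar\rho$ is one more parameter, and we set $\delta=\delta_0$ for $\nu<0$. For small $\ve_1$, the initial values of $|\xi|,|\eta|,|\zeta|$ are at most $\delta_0/4$. We assume that
\begin{equation}\label{boot}
|\xi|,|\eta|\le2\delta,\qquad |\zeta|\le20\delta
\end{equation}
on a time interval starting at $0$, and we improve these bounds. Note that \eqref{boot} and \eqref{ubound} give $c|w|\le2\psi_M\delta$ and $\|u\|\le c$. Then $\|v\|\le Cc$ by \eqref{v}.

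\emph{Step 1: choice of parameters.} We arrange that \eqref{par} holds, that $\rho<\bar\rho$, and that
\begin{equation}\label{key}
\omega\star\rho\le\mu\,\varpi(\ell).
\end{equation}
Suppose that $\rho<\bar\rho$. Then $\ell$ is a $1$-Lipschitz function of $x$. So at points within $\ell(x)/2$ of $x$ we have $\ell\ge\ell(x)/2$, and hence $\nu\ge\psi_M\delta_0\ell(x)/c$. Splitting the convolution at this distance,
\begin{equation}\label{split}
\omega\star\rho\le\min\Big\{1,\ \|\omega\|_{L^1}\bar\rho,\ \omega(\ell/2)+\|\omega\|_{L^1}\bar\rho\,e^{-\psi_M\delta_0\ell/c}\Big\}.
\end{equation}

In case (a), take $\bar\rho=1/c$. Then $\rho\le\frac12\|\rho_x\|_{L^1}\le\frac12\|w\|<\bar\rho$. If $c$ is small in terms of $\delta_0$, then $\bar\rho e^{-\psi_M\delta_0\ell/c}\le e^{-\ell}$ for $\ell\ge1$. So \eqref{key} holds with a constant $\mu$ that depends only on $\alpha$. We take this $\mu$ and $\Lambda=2C_1$, and we define $\delta_0$ by $\delta_1=\delta_*$. Then \eqref{par} holds for small $c$. The bound required on $\ve_1$ does not depend on $c$.

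In case (b), take $\delta_0=\delta_*/2$ and $\Lambda=C_1(1+c/\delta_0^2)$, and then $\mu$ so small that \eqref{par} holds. Since $\omega(\ell/2)=o(\varpi(\ell))$ as $\ell\to\infty$, \eqref{split} implies \eqref{key} if $\bar\rho$ is small. Finally, $\rho_0\le\ve_1/(2c)$, so Lemma \ref{ent} gives
\[
\rho^k\le\frac k2\|w\|\int\rho^k\le\frac Cc\Big(\frac{\ve_1}{c}\Big)^\alpha .
\]
Thus $\rho<\bar\rho$ if $\ve_1$ is small.

\emph{Step 2: the coefficients.} Let $I_i=\int\psi^{(i)}(x-y)(v(x)-u(y))\rho(y)\,dy$ for $i=1,2$. By \eqref{key}, $|I_i|\le Cc\mu\varpi(\ell)$. Since $\dot\vp=I_1$, \eqref{E} gives
\[
\dot h=-Eh-I_1,\qquad \dot{(h_x)}=-(\vp+3h)h_x-2\vp_xh-I_2 .
\]
Both $h$ and $h_x$ vanish initially. The first equation yields $|h|\le Cc\mu\le C\delta_*\delta_0^2$. In particular $\vp+3h\ge\psi_m/2$.

Next, $|\dot\nu|=|u_x+zw|\le C\delta$, so $|\dot\ell|\le Cc$. Along a path of $v$ we therefore have $\varpi(\ell(t'))\le(1+Cc(t-t'))^2\varpi(\ell(t))$ for $t'\le t$. Duhamel's formula, applied first to $h$ and then to $h_x$, now gives
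\begin{equation}\label{coef}
|h|+|h_x|\le Cc\mu\varpi(\ell),\qquad |E_x|\le|\vp_x|+|h_x|\le C\mu\varpi(\ell).
\end{equation}

\emph{Step 3: comparison.} Put
\[
a_1=\frac\delta{1-\delta'},\qquad a_2=\frac\delta{1+\delta'},\qquad X=\xi-a_1,\quad Y=\eta-a_2,\quad Z=\zeta-\delta .
\]
Then $|a_i'|\le C\delta'$. Direct computation gives the identities
\begin{gather*}
\frac12(1+a_1)(a_2-a_1)+a_1'a_2=-a_1\frac{\delta(\delta'-\delta'')}{1-\delta'^2},\qquad a_1-\delta-a_1\delta=a_1(\delta'-\delta),\\
\frac12(1-a_2)(a_1-a_2)-a_2'a_1=-a_2\frac{\delta(\delta'-\delta'')}{1-\delta'^2},\qquad \delta-a_2-a_2\delta=a_2(\delta'-\delta).
\end{gather*}
We expand \eqref{sys} around $(\xi,\eta,\zeta)=(a_1,a_2,\delta)$, using $D_-\nu=h-E\eta$ and $D_+\nu=h+E\xi$. Let $\mathcal O$ stand for any term bounded by $C\delta_*(|X|+|Y|+|Z|)$. Then
\begin{align*}
D_-X&=\tfrac E2(Y-X)+\mathcal O+R_1,& D_-Z&=E(Y-Z)+\mathcal O-\delta'h,\\
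D_+Y&=\tfrac E2(X-Y)+\mathcal O+R_2,& D_+Z&=E(X-Z)+\mathcal O-\delta'h,
\end{align*}
where
\[
R_i=-Ea_i\frac{\delta(\delta'-\delta'')}{1-\delta'^2}+\frac{cE_x}Ea_i(\delta'-\delta)+\frac{ch_x}E-a_i'h .
\]
Recall that $\delta''\le0$ and $c\mu\varpi=\delta'/\Lambda$. By \eqref{coef} and \eqref{par},
\[
R_i+\delta'|h|\le-\delta^2\delta'\Big(\kappa-\frac C\Lambda\Big(1+\frac c{\delta^2}\Big)-\frac{C|h|}{\delta^2}\Big)\le-\delta^2\delta'\Big(\kappa-\frac C{C_1}-C\delta_*\Big)\le0 .
\]
Now let $f_1=X+\frac14|Z|$ and $f_2=Y+\frac14|Z|$, which are negative at $t=0$. Almost everywhere along a $D_-$ characteristic,
\begin{align*}
D_-f_1&\le E\Big[-\frac{f_1}2+\Big(\frac12+\frac{\sgn Z}4\Big)f_2-\Big(\frac14+\frac{\sgn Z}{16}\Big)|Z|\Big]+C\delta_*\big(|f_1|+|f_2|+|Z|\big)\\
&\le C|f_1|+C(f_2)_+,
\end{align*}
because $\delta_*$ is small. The same inequality holds for $D_+f_2$ with the indices exchanged. Lemma \ref{comp} gives $f_1,f_2\le0$.

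With the reflected statement, we have shown that $-a_2\le\xi\le a_1$ and $-a_1\le\eta\le a_2$. Moreover $|Z|\le4|X|\le4(a_1+a_2)\le9\delta$. Hence $|\xi|,|\eta|\le\frac32\delta$ and $|\zeta|\le10\delta$, which improves \eqref{boot}. The suprema in $x$ of $|\xi|/\delta$, $|\eta|/\delta$ and $|\zeta|/\delta$ are continuous in time, so \eqref{boot} holds on all of $[0,T^*)$. Thus $u_x$ and $w$ are bounded, and $T^*=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Write $\vp_0=\psi\star\rho_0$. The argument for \eqref{ubound} gives $|\dot\cX|\le e^{-\psi_mt}\|u_0\|$, and so $|\cX-x|\le\|u_0\|/\psi_m$. It follows that
\[
\|\Gamma-\vp_0'/\vp_0\|\le C\|u_0\| .
\]
Pick $x_0$ with $g:=\psi'(x_0)/\psi(x_0)\ne0$. Take an admissible $\rho_0$ with almost all of its mass near the origin, so that $|\vp_0'/\vp_0-g|<|g|/10$ at $x_0$. As $x_0\neq0$, we are free to prescribe $w_0(x_0)$.

Let $0\le\chi\le1$ be a narrow smooth bump that equals $1$ only at $x_0$. Define $U$ by $U'=-\vp_0\chi$ and $\int\rho_0U=0$. Set $u_0=(1-\sigma c)U$ with $\sigma=|g|/(2\vp_0(x_0))$. Then
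\[
d_0=(1-\sigma c)\vp_0(1-\chi)+\sigma c\vp_0,\qquad d_0(x_0)=c|g|/2 .
\]
Outside any neighborhood of $x_0$, $d_0$ is bounded below independently of $c$. If the bump is narrow enough, then $\|\Gamma-\vp_0'/\vp_0\|<|g|/10$. We now fix the bump and let $c$ be small.

If $w_0(x_0)=0$, then \eqref{old} holds strictly. But $|w_0+\Gamma|>\frac45|g|$ at $x_0$, so the data are supercritical by Theorem \ref{thm1}. If $w_0(x_0)=-g$, then \eqref{old} fails at $x_0$. But $|w_0+\Gamma|<\frac15|g|$ near $x_0$, so the data are subcritical.
\end{proof}

\section{A remark on isentropic pressure}\label{sec5}

For $\gamma>1$ the sound speed is small in the tails. We show that this confines a smooth solution to a region of size $\ln t$, whereas the pressure forces it to spread faster.

\begin{proof}[Proof of Theorem \ref{thm3}]
Suppose that a global classical solution exists. Constants may now depend on the data, $A$ and $\gamma$. Let $\theta=(\gamma-1)/2$ and $c=\sqrt{A\gamma}\,\rho^\theta$, and define $D_\pm$ with this $c$. On bounded time intervals $\rho$ decays exponentially in $x$, which justifies the integrations below.

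\emph{Step 1: the auxiliary velocity.} Let $v$ solve \eqref{v} with $v(\cdot,0)=u_0$. Since $\inf d_0>0$, we have $C^{-1}\le E\le C$. By \eqref{E}, $H=E_x/E^3$ satisfies $\dot H=-\vp H+\vp_x/E^2$, so $E_x$ is bounded. The energy inequality
\[
\frac d{dt}\int\Big(\frac12\rho u^2+\frac{A\rho^\gamma}{\gamma-1}\Big)\le-\psi_m\int\rho u^2
\]
shows that $\int\rho u^2$ is bounded and integrable in time. Hence $\|m\|+\|m_x\|\in L^2(0,\infty)$. From $\dot v=m-\vp v$ and $\dot h=-Eh+m_x-v\vp_x$ we get $\|v\|\to0$ and $\|h\|\to0$. Fix $t_0$ such that $\theta|h|\le E$ for $t\ge t_0$.

Let $\sigma=v+G$. Then $\sigma_x=E$ and $\dot\sigma=0$, so $D_\pm\sigma=(z\pm c)E$. By \eqref{z} and $Dc=-\theta cu_x$, we have $D_\pm(c/\theta\pm z)=-ch\mp Ez$. Therefore $g_\pm=E^{-\theta}(c/\theta\pm z)$ satisfy
\begin{equation}\label{g}
D_\pm g_\pm=\frac12(E-\theta h)(g_\mp-g_\pm)-\theta(z\pm c)\frac{E_x}Eg_\pm .
\end{equation}
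Put $g=\max\{g_+,g_-\}$, so that $|z|+c\le Cg$. On $[0,t_0]$, \eqref{g} is a linear system with bounded speeds and coefficients, and its data decay exponentially. Hence $g<Be^{-\kappa|\sigma|}$ at $t_0$ for some $B,\kappa>0$.

\emph{Step 2: confinement.} Let $S=e^{\kappa|\sigma|}$ and $t'=t-t_0$. We claim that, for $N$ large,
\[
g<\bar g:=\frac B{S-Nt'}\quad\text{in the region }\mathcal R=\{S\ge2+2Nt',\ t'\ge0\}.
\]
Note that $S\bar g\le2B$ in $\mathcal R$. If the claim fails, we intersect $\mathcal R$ with a large compact triangle of determinacy and take a first point where $g=\bar g$, say $g_+=\bar g$.

At that point $|D_+S|\le CSg\le CB$. So for large $N$ the backward $D_+$ characteristic stays in $\mathcal R$ for a short time, which forces $D_+g_+\ge D_+\bar g$. But $D_+g_+\le C\bar g^2$ by \eqref{g}, while $D_+\bar g\ge(N/B-C)\bar g^2$. This is a contradiction for large $N$, and the claim follows.

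Thus $\rho\le Ce^{-\kappa|\sigma|/\theta}$ wherever $|\sigma|\ge C\ln t$, for large $t$. Since $\sigma_x\ge C^{-1}$,
\begin{equation}\label{var}
\iint|x-y|^2\rho(x)\rho(y)\,dx\,dy\le C\int\rho\sigma^2\,dx\le C\ln^2t .
\end{equation}

\emph{Step 3: the virial identity.} Let $\Theta(x)=\int_0^xy\psi(y)\,dy$ and
\[
V(t)=\int x\rho u\,dx+\frac12\iint\Theta(x-y)\rho(x)\rho(y)\,dx\,dy .
\]
By the symmetry of $\psi$, $\frac{dV}{dt}=\int\rho u^2+A\int\rho^\gamma$. By \eqref{var}, half of the mass lies in an interval of length $C\ln t$. So $\int\rho^\gamma\ge C^{-1}(\ln t)^{1-\gamma}$, and $V\ge C^{-1}t(\ln t)^{1-\gamma}$ for large $t$. On the other hand, \eqref{var}, the energy bound and $\int\rho u=0$ give $V\le C\ln^2t$. This is a contradiction.
\end{proof}

\appendix
\section{Local regularity}

\begin{proposition}\label{local}
Let $\gamma=1$ and $c>0$. Admissible data generate a unique smooth solution on a maximal interval $[0,T^*)$, such that $u$, $n-n_0$ and all their derivatives are bounded on compact subintervals. Mass and momentum are conserved. If $T^*<\infty$, then $\|u_x\|+\|w\|$ is unbounded on $[0,T^*)$.
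\end{proposition}

\begin{proof}
The unknowns $U_\pm=u\pm c(n-n_0)$ solve the diagonal system
\[
D_\pm U_\pm=F_\pm[U]:=m-\vp u\mp c(u\pm c)w_0,\qquad u=\tfrac12(U_++U_-),\quad \rho=\rho_0e^{(U_+-U_-)/2c}.
\]
Since $|\pa_x^j\rho_0|\le C_j\rho_0$, the map $f\mapsto\psi\star(\rho_0f)$ is bounded on every $C_b^j(\R)$. So $F_\pm$ is Lipschitz on bounded subsets of $C_b$, and the product and chain rules give
\[
\|F_\pm[U]\|_{C_b^j}\le C_j(\|U\|)\big(1+\|U\|_{C_b^j}\big).
\]
The classical iteration along characteristics now applies. We compute the speeds and the source from the previous iterate. For a time that depends only on the $C^1_b$ norm of $U$ at the start, the iterates are bounded in $C_b^1$ and contract in $C_b$. Their higher norms obey linear Gronwall inequalities on the same interval. This gives existence and uniqueness, and continuation while $\|U\|_{C_b^1}$ stays bounded.

Conservation of mass and momentum follows from $\rho\in W^{1,1}$ and the symmetry of $\psi$. If $u_x$ and $w$ are bounded on a finite interval, then so is $u$ by \eqref{ubound}, and so is $n-n_0$ because $n_t=-uw-u_x$. Hence $\|U\|_{C^1_b}$ is bounded.
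\end{proof}

\begin{thebibliography}{99}
\bibitem{ACC} D. Amadori, C. Christoforou and G. Cipollone, Decay of periodic entropy solutions to Euler-alignment systems with non-constant kernel, arXiv:2606.14446.
\bibitem{BTX} X. Bai, C. Tan and L. Xue, Global well-posedness and asymptotic behavior for the Euler-alignment system with pressure, arXiv:2402.07686.
\bibitem{BLT} M. Bhatnagar, H. Liu and C. Tan, Critical thresholds in the Euler-Poisson-alignment system, arXiv:2111.11999.
\bibitem{CCTT} J. A. Carrillo, Y.-P. Choi, E. Tadmor and C. Tan, Critical thresholds in 1D Euler equations with non-local forces, Math. Models Methods Appl. Sci. 26 (2016), 185--206; arXiv:1411.1791.
\bibitem{Chen} G. Chen, Optimal time-dependent lower bound on density for classical solutions of 1-D compressible Euler equations, arXiv:1508.04337.
\bibitem{Choi} Y.-P. Choi, The global Cauchy problem for compressible Euler equations with a nonlocal dissipation, arXiv:1801.04683.
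\bibitem{CJ} Y.-P. Choi and J. Jung, Regularity theory and low Mach number limit for the fractional Euler-alignment system, arXiv:2609.12429.
\bibitem{ChT} Y.-P. Choi and E. Tadmor, Finite-time breakdown of the Euler-alignment system for supercritical initial data, arXiv:2607.08060.
\bibitem{CDS} P. Constantin, T. D. Drivas and R. Shvydkoy, Entropy hierarchies for equations of compressible fluids and self-organized dynamics, arXiv:1908.01784.
\bibitem{KMT} T. Karper, A. Mellet and K. Trivisa, Hydrodynamic limit of the kinetic Cucker-Smale flocking model, Math. Models Methods Appl. Sci. 25 (2015), 131--163.
\bibitem{Lax} P. D. Lax, Development of singularities of solutions of nonlinear hyperbolic partial differential equations, J. Math. Phys. 5 (1964), 611--613.
\bibitem{LT} T. M. Leslie and C. Tan, Sticky particle Cucker-Smale dynamics and the entropic selection principle for the 1D Euler-alignment system, arXiv:2108.07715.
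\bibitem{LY} T.-P. Liu and T. Yang, Compressible Euler equations with vacuum, J. Differential Equations 140 (1997), 223--237.
\bibitem{Sug} Y. Sugiyama, Global existence and blow-up for the 1D damped compressible Euler equations with time and space dependent perturbation, arXiv:2212.11072.
\bibitem{TT} E. Tadmor and C. Tan, Critical thresholds in flocking hydrodynamics with non-local alignment, Philos. Trans. R. Soc. A 372 (2014), 20130401.
\bibitem{TW} E. Tadmor and D. Wei, On the global regularity of subcritical Euler-Poisson equations with pressure, J. Eur. Math. Soc. 10 (2008), 757--769.
\bibitem{Tan} C. Tan, On the Euler-alignment system with weakly singular communication weights, Nonlinearity 33 (2020), 1907--1924.
\bibitem{TCGW} L. Tong, L. Chen, S. G\"ottlich and S. Wang, The global classical solution to compressible Euler system with velocity alignment, arXiv:1912.01374.
\end{thebibliography}

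\end{document}
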